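\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\bG}{\mathbf G}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{The cohomology of a finite group of Lie type\\ need not be that of a free loop space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove Tezuka's conjecture on the cohomology of finite Chevalley groups, additively at every odd prime and multiplicatively for every simply connected simple group with odd torsion.
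\end{abstract}

\section{Introduction}

A compact, connected Lie group $G$ gives rise to two objects with strikingly similar cohomology. One is the free loop space $LBG$, which is the Borel construction of the conjugation action of $G$ on itself. The other is the finite group $\Gamma=\bG(\F_q)$ of points of the split reductive group with the same root datum. Tezuka~\cite{Te} conjectured that there is an isomorphism of graded rings
\[
H^*(\Gamma;\F_\ell)\cong H^*(LBG;\F_\ell)
\]
whenever the prime $\ell$ divides $q-1$, with $4\mid q-1$ if $\ell=2$.

Quillen's computation for $\GL_n$~\cite{Q72} is the first instance. The conjecture holds more generally when $\ell$ is odd and $H^*(G;\Z)$ has no $\ell$-torsion~\cite{Kl,KK}. At torsion primes there are additive results of Kuribayashi--Mimura--Nishimoto~\cite{KMN}, and of Kameko~\cite{Ka} for $q-1$ divisible by a high power of $\ell$.

The strongest general result we know is due to Grodal and Lahtinen~\cite{GL}. After $\ell$-completion there is a fibration $G\to B\Gamma\to BG$. They prove that if the fundamental class of $G$ has nonzero image in $H_*(\Gamma;\F_\ell)$, then the two cohomologies are isomorphic as graded vector spaces. They verify this for the simply connected classical groups, among others, and raise the possibility that it always holds.

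In this work we show that both the conjecture and its additive weakening are false. Throughout, $\ell$ is an odd prime and $q$ is a prime power with
\[
q\equiv1 \pmod \ell,\qquad q\not\equiv 1\pmod{\ell^2}.
\]

\begin{theorem}\label{thm:add}
Let $G$ be the quotient of $\U(\ell)^3$ by the group of scalar triples $(z_1,z_2,z_3)$ with $z_1z_2z_3=1$. Then
\[
\dim H^i(\Gamma;\F_\ell)\neq\dim H^i(LBG;\F_\ell)
\]
for infinitely many $i$. In particular, the fundamental class of Grodal and Lahtinen vanishes for this group.
\end{theorem}

This group is not semisimple. For simple, simply connected groups we can say exactly when the rings agree.

\begin{theorem}\label{thm:mult}
Let $G$ be simple and simply connected. The graded rings $H^*(\Gamma;\F_\ell)$ and $H^*(LBG;\F_\ell)$ are isomorphic if and only if $H^*(G;\Z)$ has no $\ell$-torsion. Thus they differ precisely for $\mathrm F_4$, $\mathrm E_6$, $\mathrm E_7$, $\mathrm E_8$ at $\ell=3$ and for $\mathrm E_8$ at $\ell=5$.
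\end{theorem}

Part of our argument resembles the method by which Carlson, Goertsches, He, and Mare~\cite{CGHM} treat cohomogeneity-one actions. One cuts the space into invariant pieces and uses the fact that the resulting exact sequences are linear over the ambient cohomology ring. In their Theorem~1.1(b) this produces two classes with $e_-e_+=0$. The conjugation action has a similar pair, and Theorem~\ref{thm:mult} holds because the finite group has none.

Linearity also allows us to complete these sequences at a point of Quillen's variety. This reduces Theorem~\ref{thm:add} to a centralizer, where the two sides are the cohomologies of a trivial and a nontrivial circle bundle. Both uses of linearity are set up in Section~\ref{sec:MV}.

\section{The Mayer--Vietoris sequence}\label{sec:MV}

From now on coefficients lie in $k=\overline{\F}_\ell$ unless others are displayed, since it suffices to distinguish the two sides after extending scalars. Recall that $H^*(LBG)=H^*_G(G)$.

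\begin{lemma}\label{lem:thom}
There is a class $\varphi\in H^*_G(G)$ that restricts at $1\in G$ to the Euler class $e(\mathfrak g)$ of the adjoint representation and annihilates every class whose restriction to $1$ is zero.
\end{lemma}

\begin{proof}
Cover $G$ by an invariant ball about $1$ and by $G\setminus\{1\}$. Let $\varphi$ be the image of the Thom class in $H^*_G(G,G\setminus\{1\})$. By linearity and excision, $z\varphi$ depends only on the restriction of $z$ to the ball.
\end{proof}

Let $K$ be a compact Lie group, possibly finite. Write $R_K$ for the even part of $H^*(BK)$ and $\V_K$ for its set of maximal ideals. For an elementary abelian $\ell$-group $E$ we have $\V_E=E\otimes k$. A point of $\V_E$ is \emph{generic} if it lies in $\V_{E'}$ for no proper subgroup $E'$. We use the following results of Quillen~\cite{Q71}.

\begin{itemize}
\item[(Q1)] For a finite $K$-complex $X$, the $R_K$-module $H^*_K(X)$ is finitely generated. For closed $H\le K$, the ring $R_H$ is finite over $R_K$.
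\item[(Q2)] Each point of $\V_K$ is the image of a generic point $v\in\V_E$ for some elementary abelian $E\le K$, and the pair $(E,v)$ is unique up to conjugacy. A class in $H^*(BK)$ that is nilpotent on every such $E$ is nilpotent.
\item[(Q3)] Embed $K$ in $\U(n)$ and put $F=\U(n)/(\mu_\ell)^n$. Then $H^*_K(X\times F)$ is a free $H^*_K(X)$-module on a finite basis pulled back from $H^*_{\U(n)}(F)$, independent of $K$ and $X$.
\end{itemize}

The next statement is a variant, for closed points, of Duflot's localization theorem~\cite{Du}. A hat denotes completion.

\begin{proposition}\label{prop:complete}
Let $v\in\V_E$ be generic, let $x$ be its image in $\V_K$, and put $C=C_K(E)$. For every compact smooth $K$-manifold $X$, restriction induces an isomorphism
\[
H^*_K(X)^\wedge_x\longrightarrow H^*_C(X^E)^\wedge_v .
\]
\end{proposition}

\begin{proof}
Mayer--Vietoris connecting maps are module homomorphisms~\cite[Prop.~2.1]{CGHM}. By (Q1) the sequences therefore stay exact after completion, and we may induct over equivariant cells.

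Since $E$ is central in $C$, (Q2) shows that $v\in\V_C$ comes from $\V_B$, for $B\le C$, only if $E\le B$. Thus cells outside $X^E$ contribute nothing, and $H^*_C(X)^\wedge_v\cong H^*_C(X^E)^\wedge_v$.

It remains to show that $H^*_K(X)^\wedge_x\to H^*_C(X)^\wedge_v$ is an isomorphism. By (Q3) we may replace $X$ with $X\times F$, whose isotropy groups are elementary abelian. By induction over cells we may then take $X=K/A$ with $A$ elementary abelian.

The source is now the product of the completions $H^*(BA)^\wedge_u$ over the points $u\in\V_A$ above $x$. By (Q2) these are the points $\phi(v)$, where $\phi\colon E\to A$ is induced by conjugation in $K$. As $v$ is generic, $\phi(v)$ determines $\phi$.

The same maps $\phi$ index the $C$-orbits in $(K/A)^E$. The orbit belonging to $\phi$ is $C/A'$ for a conjugate $A'\ge E$ of $A$, and the only point of $\V_{A'}$ above $v\in\V_C$ is $v$ itself. This orbit therefore contributes $H^*(BA')^\wedge_v$ to the target, and restriction identifies it with $H^*(BA)^\wedge_{\phi(v)}$.
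\end{proof}

\section{Poles of Poincar\'e series}

The pole of the Poincar\'e series of $H^*_K(X)$ at $t=1$ is governed by elementary abelian subgroups and their centralizers~\cite{Q71,Ly}. We need a different pole, in the spirit of Springer's work on regular elements~\cite{Sp}. Put
\[
m=\ell+1,\qquad \zeta=e^{\pi i/m},
\]
and fix $\xi\in\F_{\ell^2}^\times$ of order $m$. For a graded vector space $M$ with Poincar\'e series $p(M)$, set
\[
\rho(M)=\lim_{t\to\zeta}\,(1-t/\zeta)\,p(M).
\]

The grading gives an action of $k^\times$ on $\V_K$, with $\lambda$ scaling degree $2d$ by $\lambda^d$. A \emph{line} is an orbit other than the origin. It is \emph{special} if its points are fixed by $\xi$. Equivalently, all homogeneous elements of degree $2d$ with $m\nmid d$ vanish on it.

\begin{proposition}\label{prop:residue}
Suppose $\V_K$ has finitely many special lines $x_1,\dots,x_s$. For each $j$ let $E_j\le K$ be elementary abelian, and let $H_j$ be a closed subgroup with $C_K(E_j)\le H_j\le N_K(E_j)$. Suppose that $\V_{H_j}$ has exactly two special lines, each coming from generic points of $\V_{E_j}$ and mapping bijectively onto $x_j$. Then for every compact smooth $K$-manifold $X$ the following limits exist, and
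\[
\rho\big(H^*_K(X)\big)=\frac12\sum_j\rho\big(H^*_{H_j}(X^{E_j})\big).
\]
\end{proposition}

\begin{proof}
Choose homogeneous $f_1,\dots,f_r\in R_K$ of degrees $2d_i$, with $m\nmid d_i$, whose zero set consists of the origin and the special lines. Let $H$ be $K$ or one of the $H_j$, and let $M$ be a finitely generated graded $R_H$-module. The Koszul complex gives
\[
p(M)\prod_i(1-t^{2d_i})=\sum_n(-1)^n\,p\big(H_n(f;M)\big),
\]
and the product is nonzero at $\zeta$.

Each $N=H_n(f;M)$ is supported on the closure of finitely many lines $y\subset\V_H$. In high degrees it therefore agrees with the sum of its graded localizations $N_{(y)}$. A homogeneous element not vanishing on $y$ acts invertibly on $N_{(y)}$, so $\dim N^i_{(y)}$ is periodic in $i$. If $y$ is not special, there is a period $2d$ with $m\nmid d$. Hence $p(N)$ has at most a simple pole at $\zeta$. Moreover, $\rho(N)$ is a sum of one term for each special line $y$, depending only on the graded vector space $N_{(y)}$.

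Now let $y$ be a special line of $\V_{H_j}$. Apply Proposition~\ref{prop:complete} to both $K$ and $H_j$. It shows that $H^*_K(X)\to H^*_{H_j}(X^{E_j})$ becomes an isomorphism on completing at any point of $y$ and at its image. By flatness the same holds for Koszul homology. Since $y\to x_j$ is bijective, the graded localizations at $x_j$ and $y$ are isomorphic. So each of the two special lines of $\V_{H_j}$ contributes what $x_j$ does.
\end{proof}

If an automorphism $\gamma$ of order prime to $\ell$ acts on $M$, write $p_\gamma(M)=\sum_i\operatorname{tr}(\gamma\mid M^i)\,t^i$ for its Brauer trace series. We normalize Brauer characters so that $\xi$ lifts to $\zeta^2$.

\section{Classifying spaces of Heisenberg groups}

Let $\Pi<\SU(\ell)$ be the irreducible Heisenberg group of order $\ell^3$ and exponent $\ell$, and put $V=\Pi/\mu_\ell$. Write $\Pi=V\times\mu_\ell$ with product
\[
(v,z)(v',z')=(v+v',\,zz'\langle v,v'\rangle^{1/2}),
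\]
where $\langle\,,\rangle$ is the commutator pairing. Then $\SL(V)$ acts through the first coordinate, and by Schur's lemma each of these automorphisms is induced by a unitary matrix.

Following Leary~\cite{Le}, we compare $\Pi$ with $\wt\Pi=\Pi\cdot\U(1)$. Let $c\in H^{2\ell}(B\wt\Pi)$ be the top Chern class. Let $Q\in H^{2\ell(\ell-1)}(B\wt\Pi)$ be the inflated Dickson invariant of $V$ of that degree, which is nonzero on every subgroup of $V$ of order $\ell$. Both classes are $\SL(V)$-invariant. Every elementary abelian subgroup of $\wt\Pi$ lies in the product of $\mu_\ell$ with a cyclic group, so by (Q2),
\begin{equation}\label{eq:finite}
R_{\wt\Pi}\text{ and }R_\Pi\text{ are finite over }k[c,Q].
\end{equation}
Neither $\ell$ nor $\ell(\ell-1)$ is divisible by $m$.

\begin{proposition}\label{prop:heis}
For $\gamma\in\SL(V)$ of order prime to $\ell$,
\[
p_\gamma\big(H^*(B\Pi)\big)=(1+t)\,p_\gamma\big(H^*(B\wt\Pi)\big)-\frac{t+t^2}{1-t^{2\ell}}.
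\]
\end{proposition}

\begin{proof}
For either group, multiplication by the central $\mu_\ell$ pulls $c$ back to a monic polynomial in the generator of $H^2(B\mu_\ell)$. Since this pullback is injective, $c$ is not a zero-divisor. With $S=S^{2\ell-1}$ we therefore have
\[
H^*(B\Pi)/(c)=H^*_\Pi(S),\qquad 
B:=H^*(B\wt\Pi)/(c)=H^*_{\wt\Pi}(S)=H^*_V(\C P^{\ell-1}).
\]
The group $\Pi$ is the kernel of the character $\pi z\mapsto z^\ell$ of $\wt\Pi$. Its Chern class $\omega$ is $\gamma$-invariant, and the Gysin sequence of the resulting circle bundle gives
\[
p_\gamma\big(H^*_\Pi(S)\big)=(1+t)\,p_\gamma(B)-(1+t^{-1})\,p_\gamma(\omega B).
\]
It suffices to show that $\omega B$ is one-dimensional, spanned by $\omega$.

Write $H^*(BV)=\Lambda[u_1,u_2]\otimes k[b_1,b_2]$ with $b_i=\beta u_i$. Consider the central extension $\wt\Pi\to V\times\U(1)$ by $\mu_\ell$. Its class inflates to zero, which says that $\omega$ is a nonzero multiple of the inflation of $u_1u_2$. As $\omega$ is integral, the class $\eta=\beta(u_1u_2)=b_1u_2-u_1b_2$ vanishes in $B$.

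In the Serre spectral sequence $H^*(BV)\otimes k[\tau]/(\tau^\ell)\Rightarrow B$ we must therefore have $d_3\tau=\eta$, up to a unit. Multiplication by $\eta$ on $H^*(BV)$ is a Koszul differential with homology $k\,u_1u_2$. Thus:
\begin{itemize}
\item $\omega\ne0$ in $B$;
\item no $\tau^j$ with $j>0$ survives;
\item for $1\le j\le\ell-2$, the row of $\tau^j$ on the $E_4$ page is spanned by $u_1u_2\tau^j$.
\end{itemize}

Let $y\in B$ have positive degree, and put $n=\deg \omega y$. The set $\Sigma\subset\C P^{\ell-1}$ of points with nontrivial isotropy is finite, and its isotropy groups are exactly the subgroups of $V$ of order $\ell$. So $\omega$ vanishes on $\Sigma$, and $\omega y$ comes from
\[
H^n_V(\C P^{\ell-1},\Sigma)=H^n(\C P^{\ell-1}/V,\,\Sigma/V).
\]
This group is zero if $n>2\ell-2$.

Suppose instead $n\le 2\ell-2$. The class $y$ has positive filtration, so $\omega y$ has filtration at least $3$. By the description of $E_4$, it is the image of some $\theta\in H^n(BV)$. This $\theta$ vanishes on all $\ell+1$ subgroups of order $\ell$, because $\omega y$ vanishes on $\Sigma$. We use the fact that a form of degree at most $\ell$ vanishing on all these subgroups is zero.

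If $n$ is even, then $\theta=u_1u_2f$ for a form $f$ of positive degree. If $n$ is odd, then $\theta=u_1f_1+u_2f_2$ with $b_1f_1+b_2f_2=0$. In both cases $\theta$ is a multiple of $\eta$, so $\omega y=0$.
\end{proof}

\section{Groups for which the conjecture fails}

\subsection{The case of the central product}

Let $G$ be as in Theorem~\ref{thm:add}. We treat the two sides together, taking $(K,X)$ to be either $(G,G)$ or $(\Gamma,\mathrm{pt})$. Put $K_0=\U(\ell)$ or $\GL_\ell(\F_q)$ accordingly, and let $Z$ be its centre. In both cases $K$ is the central product of three copies of $K_0$. For $\Gamma$ this follows from Lang's theorem.

Since $\mu_\ell\subset\F_q$, in both cases $K_0$ contains $\Pi$, and its elements induce all of $\SL(V)$. Thus $K$ contains the central product $V^3\times\mu_\ell$ of three copies of $\Pi$.

Identify $V$ with $\F_{\ell^2}$, so that multiplication by $a$ has determinant $a^m$. For nonzero $a=(a_1,a_2,a_3)\in\F_{\ell^2}^3$ with $\sum a_i^m=0$, the subspace
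\[
E_a=\{(a_1v,a_2v,a_3v):v\in V\}
\]
is isotropic, and hence is an elementary abelian subgroup of $K$. Call
\[
(a_1^m:a_2^m:a_3^m)\in\mathbb P^2(\F_\ell)
\]
its \emph{type}. There are $\ell+1$ types. Three have one zero coordinate, and the other $\ell-2$ have none.

Let $g_0\in K_0$ induce multiplication by $\xi$ on $V$. Let $g\in K$ have $i$th component $g_0$ if $a_i\neq0$, and $1$ otherwise. Then $g$ acts on $E_a$ with eigenvalues $\xi^{\pm1}$.

\begin{lemma}\label{lem:lines}
The variety $\V_K$ has exactly one special line for each type. It is the image of either eigenline of $g$ in $E_a\otimes k$, and its points have stabilizer $\langle\xi\rangle$ in $k^\times$.
\end{lemma}

\begin{proof}
Let $(E,v)$ represent a point of a special line. By (Q2), some $h\in N_K(E)$ satisfies $hv=\xi v$. The Frobenius conjugates of $v$ span $E\otimes k$, so $h$ acts semisimply on $E$ with eigenvalues $\xi^{\pm1}$. In particular $E\cap Z=1$ and $E$ has even rank.

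Let $E_i$ be the image of $E$ in the $i$th factor $K_0/Z$, and suppose $E_i\ne1$. If the lifts of its elements commuted, $E_i$ would lie in a maximal torus over the algebraic closure. Then $h$ would act on it through an element of the Weyl group $S_\ell$, whose eigenvalues have order at most $\ell$. This is impossible.

So two lifts have a nontrivial scalar commutator. They act irreducibly, and by Schur's lemma their images generate $E_i$. In the finite case, the determinant $E_i\to\F_q^\times/(\F_q^\times)^\ell$ is $h$-invariant and hence trivial. In both cases we can therefore scale the lifts to have order $\ell$, and $E_i$ is conjugate to $V$.

We may thus assume the image of $E$ in $K/Z$ is an isotropic subspace of $V^3$. Its rank is at most $3$, hence equal to $2$. After applying an element of $\SL(V)^3$, it has the form $E_a$ with $a$ depending only on the type. Any two lifts of this subspace to $K$ differ by a character, and so are conjugate under $V^3\times\mu_\ell$. Hence $E$ is conjugate to $E_a$.

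The type records the ratios of the three commutator pairings on $E_a$, so it is invariant under conjugacy. The normalizer of $E_a$ preserves these pairings and induces exactly $\SL(E_a)$. This group acts transitively on the lines of $E_a\otimes k$ defined over $\F_{\ell^2}$ but not over $\F_\ell$. The stabilizer of such a line acts on it through $\langle\xi\rangle$. The claim now follows from (Q2).
\end{proof}

\begin{lemma}\label{lem:cent}
The centralizer of $E_a$ is a $g$-invariant product $C=E_a\times C'$.
\begin{itemize}
\item[(a)] If some $a_i$ is zero, then $C'\cong K_0$ and $g$ acts trivially on it.
\item[(b)] Otherwise $C'\cong\Pi\cdot Z$, and $g$ acts on it through an element of $\SL(V)$ with eigenvalues $\xi^{\pm1}$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $V$ is its own centralizer in $K_0/Z$. In case (a), say with $a_3=0$, the subspace $E_a$ is its own orthogonal complement in $V^2$, and we take $C'$ to be the third factor. In case (b), $C$ is the preimage of $E_a^\perp<V^3$. Choose a $g$-invariant complement to $E_a$ in $E_a^\perp$. It is a nondegenerate plane, and we take $C'$ to be its preimage.
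\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
Fix a type, write $E=E_a$, and put $H=\langle C,g\rangle$. Then $H/C$ is cyclic of order $m$.

The ring $R_{C'}$ is finite over a subalgebra generated by $g$-invariant classes of degrees $2d$ with $m\nmid d$. In case (a) these are the Chern classes~\cite{Q72}, and in case (b) this is \eqref{eq:finite}. So any special line of
\[
\V_H=(\V_E\times\V_{C'})/\langle g\rangle
\]
comes from $\V_E$. There are exactly two, the eigenlines of $g$, and their points have stabilizer $\langle\xi\rangle$. By Lemma~\ref{lem:lines}, Proposition~\ref{prop:residue} applies.

Put $M'=H^*_{C'}(C')$ if $K=G$, and $M'=H^*(BC')$ if $K=\Gamma$. Then $H^*_C(X^E)$ is $k^E\otimes H^*(BE)\otimes M'$ in the first case and $H^*(BE)\otimes M'$ in the second. Molien's formula gives
\[
p\big(H^*_H(X^E)\big)=\frac1m\sum_{\gamma\in H/C}p_\gamma\big(H^*_C(X^E)\big).
\]
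By the finiteness just noted, each $p_\gamma(M')$ is regular at $\zeta$. Also
\[
p_{g^j}\big(H^*(BE)\big)=\frac{(1+\zeta^{2j}t)(1+\zeta^{-2j}t)}{(1-\zeta^{2j}t^2)(1-\zeta^{-2j}t^2)}
\]
has a pole at $\zeta$ only for $j\equiv\pm1 \pmod m$. These two elements have trace $1$ on $k^E$. On both sides we therefore obtain
\[
\rho\big(H^*_H(X^E)\big)=\frac\kappa m\sum_{\gamma=g^{\pm1}}p_\gamma(M')\Big|_{t=\zeta},
\qquad
\kappa=\frac{(1+\zeta^3)(1+\zeta^{-1})}{2(1-\zeta^4)}.
\]
Here $\kappa\ne0$ because $\zeta$ has order $2m\ge8$.

In case (a), $p_\gamma(M')=\prod_{i=1}^\ell(1+t^{2i-1})/(1-t^{2i})$ on both sides~\cite{Q72}. These three types contribute equally.

In case (b) with $K=\Gamma$, the group $C'=\Pi\cdot\F_q^\times$ is the product of $\Pi$ with a group of order prime to $\ell$, because $\ell^2\nmid q-1$. Hence $M'=H^*(B\Pi)$.

In case (b) with $K=G$, we have $C'=\wt\Pi$. The elements $g^{\pm1}$ preserve no component of $\wt\Pi$ other than the central circle. Hence
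\[
p_\gamma(M')=(1+t)\,p_\gamma\big(H^*(B\wt\Pi)\big).
\]

Summing over types and applying Proposition~\ref{prop:heis}, we find
\[
\rho\big(H^*(B\Gamma)\big)-\rho\big(H^*_G(G)\big)
=-\frac{\ell-2}{\ell+1}\cdot\kappa\cdot\frac{\zeta+\zeta^2}{1-\zeta^{2\ell}}\neq0 .
\]
The difference of the two Poincar\'e series has a pole, so it is not a polynomial. The last assertion follows from the theorem of~\cite{GL} recalled in the introduction.
\end{proof}

\subsection{The case when $G$ is simply connected}

Now let $G$ be simple and simply connected, and let $y$ generate $H^4(BG;\Z)$. A subgroup is \emph{toral} if it lies in a torus. We will separate the two rings by the annihilators of their degree-three classes.

Let $A<G$ be a finite abelian group. A triple of elements of $A$ defines a map from the $3$-torus to $BA$. Evaluating
\[
y|_A\in H^4(BA;\Z)\cong H^3(BA;\mathbb R/\Z)
\]
on this map gives the \emph{Chern--Simons invariant} of the triple. By Borel--Friedman--Morgan~\cite[\S\S1.5, 1.8]{BFM}, this invariant vanishes if and only if the triple is toral, and its order divides one of the coroot integers of $G$. An odd prime divides a coroot integer only in the five cases listed in Theorem~\ref{thm:mult}.

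\begin{lemma}\label{lem:CS}
A nontoral finite abelian $\ell$-subgroup $A<G$ contains a triple with nonzero Chern--Simons invariant. In particular $y|_A\neq0$.
\end{lemma}

\begin{proof}
Induct on $\dim G$. Choose a noncentral $a\in A$. Its centralizer $L$ is connected and has a finite cover $\wt L=S\times\prod L_i$, with $S$ a torus and each $L_i$ simple and simply connected. If some $b,c\in A$ have noncommuting lifts to $\wt L$, then $(a,b,c)$ is nontoral and we are done.

Otherwise $A$ is the image of an abelian $\ell$-subgroup of $\wt L$, whose projection to some $L_i$ is nontoral. By induction, some triple in this subgroup has nonzero invariant in $L_i$. Then $L_i$ is $\mathrm E_6$ or $\mathrm E_7$, of Dynkin index one in $G$. The other simple factors are of type $\mathrm A$, so they and $S$ contribute nothing to the invariant. The image of the triple in $G$ thus has the same nonzero invariant.
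\end{proof}

\begin{lemma}\label{lem:toral}
Let $E$ be a maximal elementary abelian $\ell$-subgroup of $\Gamma$. If $E$ is toral in $\bG(\overline\F_q)$, then it is the full $\ell$-torsion of a split maximal torus.
\end{lemma}

\begin{proof}
Let $\mathbf C$ be the centralizer of $E$ in $\bG$. Then $E$ is central in the reductive group $\mathbf C^0$, which is quasi-split over $\F_q$. If $\mathbf C^0$ were not a torus, it would have a relative coroot $\lambda$, and $\lambda(\mu_\ell)<\Gamma$ would be noncentral in $\mathbf C^0$. But $\lambda(\mu_\ell)\le E$ by maximality. So $\mathbf C^0$ is a maximal torus.

After conjugating, we may assume that $\mathbf C^0$ is the standard torus $\mathbf T$ and that $\Gamma$ is the fixed group of $\operatorname{int}(n)\circ F_0$. Here $F_0$ is the split Frobenius, and $n$ is a Tits lift of an element $w$ of the Weyl group. Then $n\in\Gamma$. Since $F_0$ fixes the $\ell$-torsion of $\mathbf T$, the element $n$ centralizes $E$.

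The group $\mathbf C/\mathbf C^0$ is an $\ell$-group~\cite{St}, and the Tits group meets $\mathbf T$ in a $2$-group. So if $w\ne1$, some power of $n$ has order $\ell$ and lies outside $\mathbf T$, contradicting maximality. Hence $w=1$, and maximality gives the claim.
\end{proof}

\begin{proposition}\label{prop:finite}
No non-nilpotent homogeneous element of $H^*(B\Gamma)$ annihilates a nonzero class of degree three.
\end{proposition}

\begin{proof}
By Friedlander's theorem~\cite[Thm.~12.2]{Fr}, the $\ell$-completion of $B\Gamma$ is the homotopy pullback of the diagonal of $BG$ along $(1,\psi^q)$. In the fibration $G\to B\Gamma\to BG$, the generator of $H^3(G;\Z_\ell)$ therefore transgresses to $\pm(q^2-1)y$.

As $G$ is $2$-connected and $H^4(G;\Z)=0$, we get $H^3(B\Gamma;\Z_\ell)=0$ and $H^4(B\Gamma;\Z_\ell)=\Z/\ell$, generated by $y$. So $H^3(B\Gamma;\F_\ell)$ is spanned by a class $z'$ whose integral Bockstein is $y$.

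Let $E<\Gamma$ be maximal elementary abelian. The map $BE\to BG^\wedge_\ell$ is induced by an embedding $E\to G$, and this is toral exactly when $E$ is toral in $\bG(\overline\F_q)$~\cite{FM}. If it is nontoral, then $y|_E\ne0$ by Lemma~\ref{lem:CS}. If it is toral, then by Lemma~\ref{lem:toral} it contains $\mu_\ell$ in a long-root $\SU(2)$, where $y$ is nonzero. In both cases $z'|_E\neq0$.

By (Q2), a non-nilpotent homogeneous class restricts non-nilpotently to some such $E$. Its restriction then has nonzero polynomial part, so it is not a zero-divisor in $H^*(BE)$. Hence it cannot annihilate $z'$.
\end{proof}

\begin{proposition}\label{prop:loop}
If $H^*(G;\Z)$ has $\ell$-torsion, then a non-nilpotent homogeneous element of $H^*_G(G)$ annihilates a nonzero class of degree three.
\end{proposition}

\begin{proof}
The space $H^3_G(G)\cong H^3(G)$ is spanned by a class $z$. It restricts to zero at $1$ because $H^3(BG)=0$. In each case $G$ has an element $a$ of order $\ell$ whose centralizer $L$ is as follows.
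\[
\begin{array}{c|c|c}
G&\ell&L\\\hline
\mathrm F_4&3&\SU(3)^2/\mu_3\\
\mathrm E_6&3&\SU(3)^3/\mu_3\\
\mathrm E_8&5&\SU(5)^2/\mu_5\\
\mathrm E_8&3&\SU(9)/\mu_3\\
\mathrm E_7&3&(\SU(3)\times\SU(6))/\mu_3
\end{array}
\]
The central kernel $\mu_\ell$ projects nontrivially to each factor.

\medskip\noindent\emph{(i) The first four cases}

In the first three, choose a pair of generators of $\Pi$ in each factor so that the tuple of their commutators generates the kernel. This gives commuting elements $b,c\in L$, and we set $E=\langle a,b,c\rangle$. In the fourth, let $E$ be generated by $a$ and the image of $\Pi\otimes\Pi<\SU(9)$.

In each case $E$ is elementary abelian, and its centralizer is finite by Schur's lemma. So $e(\mathfrak g)|_E$ is a product of nonzero linear forms. The class $\varphi$ of Lemma~\ref{lem:thom} is therefore not nilpotent, and $z\varphi=0$.

\medskip\noindent\emph{(ii) The case of $\mathrm E_7$}

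Let $\Pi$ act on $\C^6=\C^3\otimes\C^2$ through the first factor, and form $E=\langle a,b,c\rangle$ as before. It commutes with the subgroup $1\otimes\SU(2)$, which has Dynkin index $3$. Thus both components of the restriction of $z$ to
\[
H^3_{E\times\SU(2)}(\SU(2))=H^3(BE)\oplus H^3(\SU(2))
\]
vanish.

Let $T<\SU(2)$ be a circle and put $E'=E\times T[3]$. By Schur's lemma in $L$, the centralizer of $E'$ is $K=E\times T$, and $E'$ is its $3$-torsion. Consider the equivariant map
\[
w\colon G/K\times T\longrightarrow G,\qquad (gK,s)\longmapsto gsg^{-1},
\]
between closed orientable manifolds of the same dimension. We have just seen that $w^*z=0$ in $H^3_K(T)$. The Gysin map $w_!$ is linear over $H^*_G(G)$, so $z\cdot w_!(f)=0$ for every $f\in H^*(BK)$.

The $E'$-fixed set of $G/K\times T$ is $(N_G(E')/K)\times T$. Each of its components maps diffeomorphically onto the component $T$ of $G^{E'}$. On both sides the normal bundle is the trivial bundle with fibre $\mathfrak g/\mathfrak k$. The localization formula therefore shows that $w_!(f)$ restricts in $H^*_{E'}(\{1\})$ to
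\[
\sum_{n\in N_G(E')/K}\pm\, n^*(f|_{E'}),
\]
with signs independent of $f$.

The group $N_G(E')/K$ acts faithfully on the polynomial part of $H^*(BE')$, and this part lifts to $H^*(BK)$ because $K$ is abelian. By Dedekind's lemma on the independence of automorphisms, the sum is a nonzero polynomial for some homogeneous $f$. For this $f$, the class $w_!(f)$ is not nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
If there is no $\ell$-torsion, both rings are free graded-commutative on generators of degrees $2d_i-1$ and $2d_i$, where the $d_i$ are the degrees of the Weyl group~\cite{Kl,KK}. If there is $\ell$-torsion, Propositions~\ref{prop:finite} and~\ref{prop:loop} distinguish them.
\end{proof}

\begin{remark}
For $\ell=3$ both theorems apply with $q=4$. Both proofs use the hypothesis $\ell^2\nmid q-1$, and we make no claim when $\ell^2\mid q-1$ or $\ell=2$. We also do not decide whether the two rings in the five exceptional cases of Theorem~\ref{thm:mult} are additively isomorphic.
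\end{remark}

\begin{thebibliography}{CGHM}\small

\bibitem[BFM]{BFM} A. Borel, R. Friedman, and J. W. Morgan, \emph{Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. 157 (2002).

\bibitem[CGHM]{CGHM} J. D. Carlson, O. Goertsches, C. He, and A.-L. Mare, \emph{The equivariant cohomology ring of a cohomogeneity-one action}, arXiv:1802.02304.

\bibitem[Du]{Du} J. Duflot, \emph{Localization of equivariant cohomology rings}, Trans. Amer. Math. Soc. 284 (1984).

\bibitem[Fr]{Fr} E. M. Friedlander, \emph{\'Etale homotopy of simplicial schemes}, Ann. of Math. Studies 104, Princeton, 1982.

\bibitem[FM]{FM} E. M. Friedlander and G. Mislin, \emph{Conjugacy classes of finite solvable subgroups in Lie groups}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988).

\bibitem[GL]{GL} J. Grodal and A. Lahtinen, \emph{String topology of finite groups of Lie type}, arXiv:2003.07852.

\bibitem[Ka]{Ka} M. Kameko, \emph{On the cohomology of finite Chevalley groups and free loop spaces of classifying spaces}, preprint.

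\bibitem[KK]{KK} D. Kishimoto and A. Kono, \emph{On the cohomology of free and twisted loop spaces}, J. Pure Appl. Algebra 214 (2010).

\bibitem[Kl]{Kl} S. N. Kleinerman, \emph{The cohomology of Chevalley groups of exceptional Lie type}, Mem. Amer. Math. Soc. 39 (1982).

\bibitem[KMN]{KMN} K. Kuribayashi, M. Mimura, and T. Nishimoto, \emph{Twisted tensor products related to the cohomology of the classifying spaces of loop groups}, Mem. Amer. Math. Soc. 180 (2006).

\bibitem[Le]{Le} I. J. Leary, \emph{The mod-$p$ cohomology rings of some $p$-groups}, Math. Proc. Cambridge Philos. Soc. 112 (1992).

\bibitem[Ly]{Ly} R. Lynn, \emph{A degree formula for equivariant cohomology}, Trans. Amer. Math. Soc. 366 (2014).

\bibitem[Q71]{Q71} D. Quillen, \emph{The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. 94 (1971).

\bibitem[Q72]{Q72} D. Quillen, \emph{On the cohomology and K-theory of the general linear groups over a finite field}, Ann. of Math. 96 (1972).

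\bibitem[Sp]{Sp} T. A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. 25 (1974).

\bibitem[St]{St} R. Steinberg, \emph{Torsion in reductive groups}, Adv. Math. 15 (1975).

\bibitem[Te]{Te} M. Tezuka, \emph{On the cohomology of finite Chevalley groups and free loop spaces of classifying spaces}, RIMS K\^oky\^uroku 1057 (1998).

\end{thebibliography}

\end{document}
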